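\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\bu}{\bm{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Time-asymptotic expansion for large data]{Time-asymptotic expansion for 1D viscous compressible flow: large data and the logarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Koike's pointwise expansion of solutions to the 1D barotropic Navier--Stokes equations in higher-order diffusion waves holds, to every order, for arbitrarily large initial data. We then subtract all of these waves and bound the remainder by the limit of Koike's weights times a power of $\log t$. If one of the two conserved masses is small enough, a single logarithm suffices, and we obtain the next two terms of the expansion, of orders $t^{-1}\log t$ and $t^{-1}$. For polytropic pressure laws and small masses, not both zero, the logarithm cannot be removed.
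\end{abstract}

\maketitle

\section{Introduction}
In the Lagrangian mass coordinate, a 1D barotropic viscous gas obeys the $p$-system
\begin{equation}\label{eq:p}
\begin{dcases}
v_t-u_x=0, & x\in\R,\ t>1,\\
u_t+p(v)_x=\nu(u_x/v)_x, & x\in\R,\ t>1,\\
v(x,1)=v_0(x),\ u(x,1)=u_0(x), & x\in\R .
\end{dcases}
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$. The viscosity $\nu>0$ is constant, and the pressure $p\in C^\infty(0,\infty)$ satisfies $p'<0$ and $p''(1)\neq0$. We start at $t=1$ to make the profiles below exactly self-similar, so our $t$ is the $t+1$ of the works we cite.

This paper has two purposes. The first is to remove the smallness assumption from the time-asymptotic expansion of solutions tending to $(1,0)$ at infinity. The second is to continue the expansion past the point where its exponents accumulate.

Let $c=\sqrt{-p'(1)}$ and, for $i=1,2$, let $\lambda_i=(-1)^{i-1}c$, $i'=3-i$, and
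\[
u_i=\frac{p''(1)}{4c}\Bigl[(-1)^i(v-1)+\frac uc\Bigr],\qquad M_i=\int_{\R}u_i(x,1)\,dx .
\]
For small localized data, $u_i$ approaches the \emph{diffusion wave} $\theta_i$, a self-similar Burgers wave with mass $M_i$ and speed $\lambda_i$. Zeng~\cite{Zeng94} proved this in $L^p$ for $p\geq1$, and Liu and Zeng~\cite{LZ97} proved it pointwise. Van Baalen, Popovi\'c, and Wayne~\cite{vBPW08} found, in an $L^2$-framework, infinitely many corrections with algebraic tails. Koike~\cite{Koike23} constructed corrections $u_{i;k}$ from \emph{higher-order diffusion waves} and proved that
\begin{equation}\label{eq:Koike}
\Bigl|u_i-\theta_i-\sum_{k=1}^nu_{i;k}\Bigr|\lesssim\Psi_{i;n}\coloneqq\frac1{[(x-\lambda_it)^2+t]^{\alpha_n/2}}+\frac1{|x-\lambda_{i'}t|^{\alpha_n}+t^{\alpha_n-1/2}},
\end{equation}
where $\alpha_n=2-2^{-n-1}$. The data must be small in $H^6$ and in weighted norms, with a threshold that depends on $n$.

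The limit $\alpha_\infty=2$ was studied recently by Li, Wang, Song, and Xu~\cite{LWSX26}, again for small data. For $r_i=u_i-\theta_i-\sum_{k\geq1}u_{i;k}$ they prove $\|r_i\|_{L^\infty}\lesssim t^{-1}\log 2t$, a corresponding bound for $\dx r_i$, and a pointwise estimate. They note that their weight is weaker than the one conjectured in the published version of~\cite{Koike23}. At $x=0$ it has size $t^{-3/2}$, while $\Psi_{i;\infty}$ has size $t^{-2}$.

We improve these results in three ways.
\begin{enumerate}
\item The estimate~\eqref{eq:Koike} holds for every $n$ and all $H^4$-data that stay away from $v=0$ and decay like $|x|^{-\alpha_n}$. Neither the data nor the masses need be small (Theorem~\ref{thm:1}).
\item For $n=\infty$ we have $|r_i|\lesssim(\log2t)^A\Psi_{i;\infty}$, still without smallness. One can take $A=1$ under a condition that involves only the masses and holds when they are small (Theorem~\ref{thm:2}).
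\item Under the same condition, $r_i$ is the sum of an explicit wave of order $t^{-1}\log t$, a self-similar wave of order $t^{-1}$, and $o(t^{-1})$. In general the first wave does not vanish, so the logarithm is necessary (Corollary~\ref{cor:2}).
\end{enumerate}

The obstacle for large data is that the quadratic terms are critical and the energy does not control any scale-invariant norm. We control one such norm, the supremum of the antiderivative of $u_i$. After a correction of normal-form type, this antiderivative satisfies a scalar parabolic equation whose error is integrable in time and only \emph{linear} in the supremum. The maximum principle then applies. For the integrability we adapt a device of Foias, Guillop\'e, and Temam~\cite{FGT81} for the 3D incompressible equations.

We close with some further credits. Large solutions of~\eqref{eq:p} and their convergence, without a rate, are due to Kanel'~\cite{Kanel68}. For the heat-conducting system, Li and Liu~\cite{LL26} recently obtained the uniform rate $t^{-1/2}$ for large integrable perturbations of weak contact waves. The first step of our proof, Proposition~\ref{prop:decay}, contains a barotropic counterpart of that rate; it does not use their work. Green's function and the integration by parts in Lemma~\ref{lem:A3} come from~\cite{LZ97}, and the approximate solution comes from~\cite{Koike23}. The Cole--Hopf conjugation of the antiderivative of the remainder and the separation of a Gaussian mode are used in~\cite{LWSX26}, where the constant $\Lambda$ below also appears. For scalar Burgers-type equations, profiles of order $t^{-1}\log t$ were found in~\cite{KR05,Kato07}. For our system the two families feed each other, and the coefficient is determined by a pair of integral equations.

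The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. The convolution estimates are collected in the appendix.

\section{Main results}\label{sec:main}
\subsection{Higher-order diffusion waves}
Let $L_i=\partial_t+\lambda_i\dx-(\nu/2)\dx^2$ and $G_i=(2\pi\nu t)^{-1/2}e^{-(x-\lambda_it)^2/(2\nu t)}$. Set
\[
h_1=1+(e^{-M_1/\nu}-1)\int_{-\infty}^xG_1\,dy,\qquad h_2=1+(e^{M_2/\nu}-1)\int_x^\infty G_2\,dy,
\]
\[
\theta_i=-\nu\,\dx h_i/h_i,\qquad\varphi_i=G_i/h_i .
\]
The function $h_i$ lies between two positive constants, and $L_ih_i=0$. The diffusion wave $\theta_i$ has mass $M_i$, solves $L_i\theta_i+\dx(\theta_i^2/2)=0$, and is a constant multiple of $\varphi_i$.

Following~\cite{Koike23}, put $\xi_{i;0}=\theta_i/2$ and let $\xi_{i;n}$ be the bounded solution of
\begin{equation}\label{eq:xi}
L_i\xi_{i;n}+\dx(\theta_i\xi_{i;n}+\theta_{i'}\xi_{i';n-1})=0,\qquad\xi_{i;n}(x,1)=0\qquad(n\geq1).
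\end{equation}
With $\gamma_i=(-1)^i\nu/(4c)$, the terms in~\eqref{eq:Koike} are
\[
u_{i;1}=\xi_{i;1}+\gamma_{i'}\dx\theta_{i'},\qquad u_{i;n}=\xi_{i;n}+\gamma_{i'}\dx\xi_{i';n-1}\quad(n\geq2).
\]
We write
\[
\Xi_{i;n}=\sum_{m>n}\xi_{i;m}\quad(n\geq-1),\qquad\Xi_i=\Xi_{i;0},\qquad\rho_i=|x-\lambda_it|+\sqrt t .
\]
The next proposition extends~\cite[Lemma~3.3]{Koike23} to arbitrary masses.

\begin{prop}\label{prop:Xi}
For all $M_1,M_2\in\R$, the series $\Xi_{i;n}$ converge uniformly, and for $n,k\geq0$,
\[
\Bigl|\dx^k\Bigl(\Xi_{i;n}+\frac{\theta_{i'}\Xi_{i';n-1}}{2\lambda_i}\Bigr)\Bigr|\leq C_{n,k}\,t^{-k/2}\rho_i^{-\alpha_n}(1+\rho_i/t)^{-1}.
\]
\end{prop}

We may therefore define the full remainder $r_i$ by
\begin{equation}\label{eq:r}
W_i=\theta_i+\Xi_i,\qquad U_i=W_i+\gamma_{i'}\dx W_{i'},\qquad r_i=u_i-U_i .
\end{equation}

\subsection{Time-asymptotic expansion for large data}
Write $\bu=(v-1,u)$ and $\bu_0=(v_0-1,u_0)$. We always assume that
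\begin{equation}\label{eq:data}
\bu_0\in H^4(\R)\times H^4(\R),\qquad\inf v_0>0 .
\end{equation}
Then~\eqref{eq:p} has a unique global solution with $\bu\in C([1,\infty);H^4)$; see Section~\ref{sec:decay}. Our weight is
\[
\Omega_{i,\alpha}=\rho_i^{-\alpha}(1+t/\rho_{i'})\qquad(1<\alpha\leq2).
\]
Since $\rho_{j'}\geq\max(ct,\rho_j)$ when $\lambda_jx\geq0$, we have $\Omega_{i,\alpha_n}\lesssim\Psi_{i;n}$ for $0\leq n\leq\infty$.

\begin{thm}\label{thm:1}
Let $1<\alpha<2$. Assume~\eqref{eq:data} and $\sup_x(1+|x|)^\alpha|\bu_0(x)|<\infty$. Then there is a constant $C$ such that
\[
|r_i(x,t)|\leq C\,\Omega_{i,\alpha}(x,t)\qquad(x\in\R,\ t\geq1).
\]
If $\alpha=\alpha_n$ for an integer $n\geq0$, then also
\begin{equation}\label{eq:finite}
\Bigl|u_i-\theta_i-\sum_{k=1}^nu_{i;k}\Bigr|\leq C\,\Omega_{i,\alpha_n}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:1}
Under the assumptions of Theorem~\ref{thm:1} with $\alpha=\alpha_n$, the function $u_i-\theta_i-\sum_{k=1}^n\xi_{i;k}$ is $O(t^{-(\alpha_n-1/p)/2})$ in $L^p(\R)$ for $1\leq p\leq\infty$, and is $O(t^{-\alpha_n})$ for bounded $x$.
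\end{cor}

\begin{proof}
The weight $\Omega_{i,\alpha_n}$ satisfies both bounds. So does $u_{i;k}-\xi_{i;k}$, which is $O(\rho_1^{-2}+\rho_2^{-2})$ by Proposition~\ref{prop:Xi}.
\end{proof}

\subsection{The logarithmic term}
Define
\[
\kappa_i(y)=\int_\R\frac{\dx\theta_i}{h_i}(x,1)\,G_i(x+2\lambda_iy,1)\,dx,\qquad\bar\kappa_i=\int_0^\infty|\kappa_i(y)|\,\frac{dy}y .
\]
Because $\theta_i$ is a multiple of $\varphi_i$, we have $\kappa_i(0)=\int\varphi_i\dx\theta_i\,dx=0$. Hence $|\kappa_i(y)|\leq C|M_i|ye^{-y^2/C}$ for $y\geq0$, with $C$ locally uniform in $M_i$. The condition
\begin{equation}\label{eq:mass}
4\bar\kappa_1\bar\kappa_2<1
\end{equation}
therefore holds if both masses are small. It also holds if one mass is arbitrary and the other is small enough depending on it.

\begin{thm}\label{thm:2}
Assume~\eqref{eq:data} and
\[
\sup_{x\in\R}(1+|x|)^2|\bu_0(x)|+\sup_{x>0}(1+x)^{3/2}\Bigl(\Bigl|\int_{-\infty}^{-x}\bu_0\Bigr|+\Bigl|\int_x^\infty\bu_0\Bigr|\Bigr)<\infty .
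\]
\textup{(i)} There are constants $A$ and $C$ such that
\begin{equation}\label{eq:endpoint}
|r_i(x,t)|\leq C(\log2t)^A\,\Omega_{i,2}(x,t)\qquad(x\in\R,\ t\geq1).
\end{equation}
\textup{(ii)} If~\eqref{eq:mass} holds, then~\eqref{eq:endpoint} holds with $A=1$. Moreover, there are constants $K_i$ and bounded functions $g_i$ such that
\begin{equation}\label{eq:log}
r_i(x,t)=K_i(\log t)\,\dx\varphi_i(x,t)+\frac1t\,g_i\Bigl(\frac{x-\lambda_it}{\sqrt t}\Bigr)+o\Bigl(\frac1t\Bigr)
\end{equation}
as $t\to\infty$, uniformly in $x$. The $K_i$ depend on the data only through $M=(M_1,M_2)$, and as $M\to0$,
\begin{equation}\label{eq:K}
\begin{gathered}
K_i=\frac{(-1)^{i-1}\Lambda}{2\sqrt3\,\pi\nu}\Bigl(M_i^3-\frac{M_{i'}^3}2\Bigr)+O(|M|^4),\\
\Lambda=\frac{c\,p'''(1)}{3p''(1)^2}+\frac c{2p''(1)}+\frac3{16c}.
\end{gathered}
\end{equation}
\end{thm}

\begin{cor}\label{cor:2}
Let $p(v)=v^{-\gamma}$ with $\gamma\geq1$ or, more generally, let $\Lambda\neq0$. If the data are as in Theorem~\ref{thm:2} and $M\neq0$ is sufficiently small, then
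\[
0<\lim_{t\to\infty}\frac t{\log t}\bigl(\|r_1(t)\|_{L^\infty}+\|r_2(t)\|_{L^\infty}\bigr)<\infty .
\]
\end{cor}

\begin{proof}
For $p(v)=v^{-\gamma}$ we have $c\Lambda=(1-7\gamma)/(48(\gamma+1))\neq0$. By~\eqref{eq:log}, the limit equals $\sum_i|K_i|\,\|\dx\varphi_i(1)\|_{L^\infty}$. By~\eqref{eq:K}, $|K_1|+|K_2|\gtrsim|M|^3$.
\end{proof}

\begin{rem}
Under~\eqref{eq:mass}, Theorem~\ref{thm:2} gives $u_i=\Xi_i+O(t^{-2}\log2t)$ for bounded $x$. When $M_i\neq0$, the first term in~\eqref{eq:log} amounts to a translation of $\theta_i$ by a multiple of $\log t$.
\end{rem}

\begin{rem}
Our constants depend on the solution, and we give no bound for them in terms of norms of the data. When~\eqref{eq:mass} fails, we do not determine the best exponent $A$.
\end{rem}

\section{Proof}\label{sec:proof}
Constants may depend on $p$, $\nu$, the data, and fixed exponents, but not on $x$ or $t$. We write $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $L^2(\R)$ and $L^q(\R)$, and $c_0$ for small positive constants. Let
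\[
\cH_i[f](t)=\int_1^tG_i(t-s)*f(s)\,ds,\qquad\cI_i[f]=\dx\cH_i[f].
\]
We often use the identities $L_i=L_{i'}+2\lambda_i\dx$, $2\lambda_i\gamma_{i'}=\nu/2$, and $L_i(fg)=fL_ig+gL_if-\nu f_xg_x$. The last one gives
\begin{equation}\label{eq:CH}
L_i(h_i\phi)=h_i(L_i\phi+\theta_i\dx\phi).
\end{equation}

Put $\omega_j=\sqrt t/\rho_j\leq1$ and $\omega=\max(\omega_1,\omega_2)$. For all $k,\beta\geq0$,
\begin{equation}\label{eq:omega}
\min(\omega_1,\omega_2)\lesssim t^{-1/2},\qquad|\dx^k\theta_j|+|\dx^k\varphi_j|\lesssim t^{-(1+k)/2}\omega_j^\beta .
\end{equation}
Given $1<\alpha\leq2$, let $\sigma=(2-\alpha)/4$. Let $(\ell,b)=(1,\min(\alpha,1+\sigma))$ if $\alpha<2$, and $(\ell,b)=(\log2t,2)$ if $\alpha=2$. We use three weights:
\begin{equation}\label{eq:weights}
\begin{aligned}
w_i&=\rho_i^{-\alpha}(1+t^{1-\sigma}/\rho_{i'})\leq\Omega_{i,\alpha},\\
V_i&=t^{-(\alpha+1)/2}\omega_i^\alpha+\min\bigl(t^{-(\alpha+1)/2}\omega_{i'}^\alpha,\ \ell\,t^{-\alpha-\sigma/2}\omega_{i'}^b\bigr),\\
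\varpi&=t^{-(\alpha+1)/2}\bigl(\omega^\alpha+\omega\mathbf 1_{\{|x|\leq2ct\}}\bigr).
\end{aligned}
\end{equation}
They satisfy
\begin{equation}\label{eq:w}
\begin{gathered}
w_i\lesssim t^{-\alpha/2}\omega^\alpha,\qquad\varpi\lesssim t^{-\sigma}w_i,\\
w_i\lesssim t^{1/2-\alpha}\min(t^{-\sigma},\omega_{i'})\quad\text{if }\lambda_ix\leq0 .
\end{gathered}
\end{equation}
The upper bounds for $w_i$ follow from $\rho_{j'}\geq\max(ct,\rho_j)$ on $\lambda_jx\geq0$. For $\varpi$, note that $\rho_j\lesssim t$ and $\varpi\lesssim t^{-\alpha}t^{1-2\sigma}(\rho_1^{-1}+\rho_2^{-1})$ if $|x|\leq2ct$, while $\rho_1\sim\rho_2$ otherwise.

\subsection{Pointwise estimates of the higher-order diffusion waves}
The following lemma takes the place of smallness of $M_i$.

\begin{lem}\label{lem:inv}
Let $1<\alpha<2$. Suppose that $y$ is bounded on $\R\times[1,t]$, that $y+\cI_i[\theta_iy]=E$, and that $\|E(s)\|_\infty\leq s^{-\alpha/2}$ for $1\leq s\leq t$. Then $|(y-E)(x,t)|\lesssim\rho_i^{-\alpha}$.
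\end{lem}

\begin{proof}
Let $\phi=-\cH_i[\theta_iy]$. Then $y-E=\dx\phi$ and $L_i\phi+\theta_i\dx\phi=-\theta_iE$. By~\eqref{eq:CH}, $q=h_i\phi$ equals $-\cH_i[h_i\theta_iE]$. Lemma~\ref{lem:A1}(i) gives, for $k=0,1$,
\[
|\dx^kq|\lesssim t^{-1/2}\omega_i^2\int_1^t(t-s)^{-k/2}s^{-\alpha/2}\,ds\lesssim t^{(1-k-\alpha)/2}\omega_i^2 .
\]
Now use $\dx\phi=(\dx q+\theta_iq/\nu)/h_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Xi}]
\emph{Uniform bounds.} If $1/2\leq q<1$ and $\|f(s)\|_\infty\leq s^{-q}$, then
\begin{equation}\label{eq:gain}
\|\cI_i[\theta_{i'}f](t)\|_\infty\lesssim t^{-(1+q)/2}.
\end{equation}
Indeed, for $t\geq4$, Lemma~\ref{lem:A1} bounds the contributions of $[1,\sqrt t]$, $[\sqrt t,t/2]$, and $[t/2,t]$ by multiples of $t^{-1}t^{(1-q)/2}$, $t^{-1/2}t^{-q/2}$, and $t^{-q-1/4}$. Let $q_n=\alpha_{n-1}/2$, so that $q_0=1/2$ and $q_n=(1+q_{n-1})/2$. By~\eqref{eq:gain}, Lemma~\ref{lem:inv}, and induction, $\|\xi_{i;n}\|_\infty\lesssim t^{-q_n}$.

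\emph{Summation.} Fix $n\geq1$. For $m\geq n$, let $B_m(t)=\max_i\sup_{s\leq t}s^{q_n}\|\xi_{i;m}(s)\|_\infty$, which is bounded in $t$. The same two estimates give
\[
B_{m+1}(\infty)\leq C\sup_{s\geq1}s^{q_{n-1}-q_n}B_m(s)\leq CB_m(T)+\tfrac12B_m(\infty),
\]
with $C$ and $T$ independent of $m$. By Duhamel's formula, every partial sum $\Sigma=B_n+\dots+B_m$ satisfies
\[
\Sigma(t)\leq B_n(T)+C_T\int_1^t(t-s)^{-1/2}\Sigma(s)\,ds\qquad(1\leq t\leq T).
\]
Gronwall's inequality gives $\sum_mB_m(T)<\infty$, and hence $\sum_mB_m(\infty)<\infty$. Thus the series converge uniformly, and $\|\Xi_{i;n-1}\|_\infty\lesssim t^{-q_n}$.

\emph{Derivatives.} We show by induction on $n$ that
\begin{equation}\label{eq:Xisup}
\|\dx^k\xi_{i;n}\|_\infty+\|\dx^k\Xi_{i;n-1}\|_\infty\lesssim t^{-q_n-k/2}\qquad(k\geq0).
\end{equation}
The bound for $\xi_{i;0}$ is~\eqref{eq:omega}. For $n\geq1$, let $E_i=-\cI_i[\theta_{i'}\xi_{i';n-1}]$. By~\eqref{eq:gain} and Remark~\ref{rem:der}, $\|\dx^kE_i\|_\infty\lesssim t^{-q_n-k/2}$. Both $y_i=\xi_{i;n}-E_i$ and $y_i=\Xi_{i;n-1}-E_i$ solve a system
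\[
L_iy_i=-\dx\sum_j\theta_j(y_j+E_j),
\]
where $j=i$ in the first case and $j=1,2$ in the second. Rescale $[t/2,t]$ parabolically to $[1/2,1]$. The coefficients become $\sqrt t\,\theta_j$, and all their spatial derivatives are bounded uniformly in $t$. The usual smoothing argument by Duhamel's formula and Gronwall's inequality uses only the $L^1$-norms of $G_i$ and $\dx G_i$, which do not depend on the drift. For $t\geq2$ it gives
\[
t^{k/2}\|\dx^ky(t)\|_\infty\lesssim\|y(t/2)\|_\infty+\sum_{l\leq k}t^{l/2}\sup_{t/2\leq s\leq t}\|\dx^lE(s)\|_\infty .
\]
For $t\leq2$ all derivatives are bounded, since the initial values vanish. This proves~\eqref{eq:Xisup} for $n\geq1$. The bound for $\Xi_{i;-1}=\theta_i/2+\Xi_i$ follows.

\emph{Pointwise bounds.} Summing~\eqref{eq:xi}, we get $\Xi_{i;n}=-\cI_i[\theta_i\Xi_{i;n}]-\cI_i[f]$ with $f=\theta_{i'}\Xi_{i';n-1}$. We use~\eqref{eq:Xisup}, the equations for the two factors of $f$, and the exponential smallness of products of derivatives of $\theta_1$ and $\theta_2$. Since $\alpha_n=1+\alpha_{n-1}/2$, this gives
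\[
|\dx^kf|+t|\dx^kL_{i'}f|\lesssim t^{1/2-\alpha_n-k/2}\omega^2 .
\]
By Lemmas~\ref{lem:A1}(i) and~\ref{lem:A3} and Remark~\ref{rem:der}, the $k$-th derivatives of $\cI_i[\theta_i\Xi_{i;n}]$ and $\cI_i[f]-f/(2\lambda_i)$ are $O(t^{-k/2}\rho_i^{-\alpha_n})$. This settles the case $\rho_i\leq4ct$. If $\rho_i>4ct$, then $\rho_{i'}\sim\rho_i$, and Lemma~\ref{lem:A1}(i) applies for all $s\leq t$ and every $\beta>1$. All terms are then $O(\omega_i^\beta)=O(\rho_i^{-\beta/2})$, which is enough.
\end{proof}

Let $N_j=\theta_j^2/2+\theta_j\Xi_j$. By the proposition and the equation $L_j\Xi_j=-\dx(\theta_j\Xi_j+N_{j'})$, we have for all $k\geq0$
\begin{equation}\label{eq:profile}
\begin{aligned}
t^{k/2}|\dx^k(\Xi_j+N_{j'}/(2\lambda_j))|&\lesssim\min(t^{-3/4}\omega_j^{3/2},\,t^{-1/2}\omega_j^2),\\
t^{k/2}|\dx^kN_j|&\lesssim t^{-1}\omega_j^2,\\
t^{k/2}|\dx^kL_j\Xi_j|&\lesssim t^{-7/4}\omega_j^2+t^{-3/2}\omega_{j'}^2,\\
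t^{k/2}(|\dx^kW_j|+|\dx^kU_j|)&\lesssim t^{-1/2}\omega_j^2+t^{-1}\omega^2 .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:1}}
We first show that a large solution approaches its diffusion waves, with an error $o(t^{-1/2})$. This makes the subsequent pointwise estimate linear in the unknown norm, so that no smallness is needed to close it.

\subsubsection{Green's function}
In terms of $u_1$ and $u_2$, the system~\eqref{eq:p} reads
\begin{equation}\label{eq:ui}
L_iu_i=\dx\Bigl(\frac\nu2\dx u_{i'}+\cN\Bigr),
\end{equation}
where
\[
\cN=\frac{p''(1)}{4c^2}\Bigl[p(1)-p(v)-c^2(v-1)-\nu\frac{v-1}vu_x\Bigr].
\]
Let $z=u_2-u_1$, $\mathsf a=-cp'''(1)/(3p''(1)^2)$, and $\mathsf b=-\nu c/p''(1)$. For $v$ in a compact subset of $(0,\infty)$, Taylor's formula gives
\begin{equation}\label{eq:N}
\cN=-\frac{z^2}2+\cN_3,\qquad\cN_3=\mathsf az^3+\mathsf bz\,\dx(u_1+u_2)+O(|\bu|^4+|\bu|^2|\bu_x|).
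\end{equation}

Let $\mathbb G$ be the Green matrix of~\eqref{eq:ui} with $\cN=0$. We quote the following result in the variables $(u_1,u_2)$; see also~\cite[Section~3.2.1]{Koike23}.

\begin{thm}[{\cite[Theorem~5.8]{LZ97}, \cite[Theorem~1.3]{LZ09}}]\label{thm:G}
Let $\Gamma_j=t^{-1/2}e^{-(x-\lambda_jt)^2/(C_0t)}$ with $C_0$ sufficiently large. There are constant matrices $\mathsf q_0=\frac12\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and $\mathsf q_1$ such that, for $k=0,1$ and $t>0$,
\[
\Bigl|\dx^k\bigl(\mathbb G-\operatorname{diag}(G_1,G_2)\bigr)-e^{-c^2t/\nu}\sum_{l=0}^k\delta^{(k-l)}(x)\mathsf q_l\Bigr|\lesssim(t+1)^{-1/2}t^{-k/2}(\Gamma_1+\Gamma_2).
\]
\end{thm}

Since $\mathsf q_0(1,1)^T=0$, the kernels $\mathbb G(t)$ and $t^{1/2}\dx\mathbb G(t)(1,1)^T$ are measures. For bounded $t$, their total variations weighted by $(1+|x|)^2$ are bounded. This has two consequences on finite time intervals.

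First, $\bu_0\in L^1$ implies that $\bu(t)$ is bounded in $L^1$, by Duhamel's formula and $\|\cN\|_1\lesssim\|\bu\|_{H^1}^2$. Second, for $\alpha\leq2$,
\begin{equation}\label{eq:local}
|\bu_0|\lesssim(1+|x|)^{-\alpha}\quad\Longrightarrow\quad|\bu(x,t)|\leq C_T(1+|x|)^{-\alpha}\quad(1\leq t\leq T).
\end{equation}
To see this, use $|\cN|\leq C_T|\bu|$, apply Gronwall's inequality to $\|\min(1+|x|,R)^\alpha\bu\|_\infty$, and let $R\to\infty$.

\subsubsection{Decay of large solutions}\label{sec:decay}
\begin{prop}\label{prop:decay}
Assume~\eqref{eq:data} and $\bu_0\in L^1$. Then
\[
\|\dx^k\bu(t)\|\lesssim t^{-(2k+1)/4}\quad(0\leq k\leq3),\qquad\lim_{t\to\infty}t^{1/2}\|(u_i-\theta_i)(t)\|_\infty=0 .
\]
\end{prop}

We start from the global solution of Kanel'~\cite{Kanel68}, which satisfies
\begin{equation}\label{eq:Kanel}
\begin{gathered}
C^{-1}\leq v\leq C,\qquad\lim_{t\to\infty}\|\bu\|_\infty=0,\\
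\sup_t\|\bu\|_{H^1}^2+\int_1^\infty\bigl(\|v_x\|^2+\|u_x\|_{H^1}^2\bigr)\,dt<\infty .
\end{gathered}
\end{equation}
We recall why $p'<0$ is sufficient for this. Let $\Pi(v)=\int_1^v(p(1)-p(s))\,ds$ and $\tilde u=u-\nu v_x/v$. Then $\tilde u_t=-p(v)_x$, and
\begin{equation}\label{eq:entropy}
\mathcal K'+\nu\int\frac{u_x^2+|p'|v_x^2}v\,dx=0,\qquad\mathcal K=\int\Bigl(\frac{u^2+\tilde u^2}2+2\Pi(v)\Bigr)dx .
\end{equation}
The quantity $|\int_1^v\Pi(s)^{1/2}s^{-1}ds|$ is at most $\|\Pi(v)^{1/2}\|\,\|v_x/v\|$. It diverges as $v\to0$ and as $v\to\infty$, because $\Pi$ is convex and vanishes only at $1$. This bounds $v$ from both sides. Testing the second equation of~\eqref{eq:p} with $u_{xx}$ gives the remaining bounds. Finally, $\|\bu_x\|^2$ is integrable and its derivative has an integrable upper bound, so $\|\bu_x\|\to0$ and $\|\bu\|_\infty\to0$.

Set
\[
Y_k=\sum_{l=k}^4\|\dx^l\bu\|^2,\qquad y_k=Y_k^{1/(2k+1)},\qquad\cD=\sum_{k=1}^4y_k^3 .
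\]

\begin{lem}\label{lem:FGT}
The solution stays bounded in $H^4$, $Y_1\to0$, and
\begin{equation}\label{eq:D}
\|\bu_x\|^2+\|\bu_x\|_\infty^{3/2}+\|\bu_{xx}\|_\infty\lesssim\cD\in L^1(1,\infty).
\end{equation}
Moreover, there are functionals $\cE_k\sim Y_k$ such that $\cE_0'+c_0Y_1\leq0$ for large $t$, and
\begin{equation}\label{eq:FGT}
\frac d{dt}\cE_k^{1/(2k+1)}+c_0y_{k+1}^3\leq C\sum_{l=1}^ky_l^3\qquad(k=1,2,3).
\end{equation}
\end{lem}

\begin{proof}
Let $B=\|\bu_x\|_\infty$ and $e_l=\int(|p'(v)|(\dx^lv)^2+(\dx^lu)^2)\,dx$. By Moser's inequalities, the commutators $[\dx^l,p'(v)]v_x$ and $[\dx^l,1/v]u_x$ are $O(B\|\dx^l\bu\|)$ in $L^2$. The derivatives of the coefficient $|p'(v)|$ in $x$ and $t$ are $O(B)$. Differentiating~\eqref{eq:p} therefore gives
\[
e_l'+c_0\|\dx^{l+1}u\|^2\leq C(B+B^2)\|\dx^l\bu\|^2\qquad(1\leq l\leq4)
\]
and, for $1\leq l\leq3$,
\[
-\frac d{dt}\int\dx^lu\,\dx^{l+1}v\,dx+c_0\|\dx^{l+1}v\|^2\leq C\|\dx^{l+1}u\|_{H^1}^2+CB^2Y_l .
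\]
As usual, the top order is justified by mollification. For small $\eta>0$, the functional $\cE_k=\sum_{l=k}^4e_l-\eta\sum_{l=k}^3\int\dx^lu\,\dx^{l+1}v\,dx$ is comparable to $Y_k$, and
\begin{equation}\label{eq:Ek}
\cE_k'+c_0Y_{k+1}\leq C(B+B^2)Y_k\qquad(k=1,2,3).
\end{equation}

The equation $\tilde u_t=\nu^{-1}|p'|v\,(u-\tilde u)$ and~\eqref{eq:Kanel} show that $\|\tilde u\|_\infty$, and hence $\|v_x\|_\infty$, is bounded and tends to zero. Also $\|u_x\|_\infty^2\in L^1(1,\infty)$. So~\eqref{eq:Ek} bounds $Y_1$ on finite intervals, and the local $H^4$-solution is global. Since $Y_1=\|\bu_x\|^2+Y_2$, for large $t$ we get
\[
\cE_1'+\tfrac12c_0Y_1\leq C\|\bu_x\|^2+C\|u_x\|_\infty^2\cE_1 .
\]
Hence $Y_1$ is bounded and integrable, and it tends to zero. In particular $B\to0$, and $\cE_0=\mathcal K+\cE_1$ has the stated property by~\eqref{eq:entropy} and~\eqref{eq:Ek}.

If some $Y_k$ vanishes, then $\bu=0$ from that time on, so we may assume $Y_k>0$. Following~\cite{FGT81}, divide~\eqref{eq:Ek} by $\cE_k^{2k/(2k+1)}$. Since $B^2\lesssim B\lesssim y_1^{3/4}y_2^{5/4}$,
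\[
\frac d{dt}\cE_k^{1/(2k+1)}+c_0\frac{y_{k+1}^{2k+3}}{y_k^{2k}}\leq Cy_1^{3/4}y_2^{5/4}y_k .
\]
We have $y_{k+1}^3\leq y_{k+1}^{2k+3}y_k^{-2k}+y_k^3$. Young's inequality now gives~\eqref{eq:FGT}; for $k=1$, a small multiple of $y_2^3$ is absorbed on the left. As $y_1^3=Y_1$ is integrable, so are $y_2^3$, $y_3^3$, and $y_4^3$ in turn. Finally, $B^{3/2}\lesssim y_1^{9/8}y_2^{15/8}$ and $\|\bu_{xx}\|_\infty\lesssim y_2^{5/4}y_3^{7/4}$, and both products have degree three.
\end{proof}

The next lemma is the key to large data. Let $\phi_i=\int_{-\infty}^xu_i\,dy$.

\begin{lem}\label{lem:pot}
If $\bu_0\in L^1$, then $\sup_{t\geq1}\|\phi_i(t)\|_\infty<\infty$.
\end{lem}

\begin{proof}
Let $H(t)=1+\|\phi_1\|_\infty+\|\phi_2\|_\infty$, which is locally bounded. The identity $\int u_i^4=-3\int\phi_iu_i^2\dx u_i$ gives $\|\bu\|_4^2\lesssim H\|\bu_x\|$. By~\eqref{eq:D} and $|\bu||\bu_x|\leq|\bu|^3+|\bu_x|^{3/2}$,
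\begin{equation}\label{eq:cubic}
\|\bu\|_\infty^3\lesssim\int|\bu|^2|\bu_x|\,dx\lesssim H\cD,\qquad|\bu||\bu_x|\lesssim H\cD .
\end{equation}
Write $j=i'$ and $Q_j=\int_{-\infty}^xu_j^2\,dy$. From~\eqref{eq:ui}, \eqref{eq:N}, \eqref{eq:D}, and~\eqref{eq:cubic}, we obtain
\[
L_i\phi_i=\frac\nu2\dx u_j-\frac{(u_i-u_j)^2}2+O(H\cD),\qquad L_ju_j=O(H\cD),
\]
and
\begin{align*}
L_jQ_j&=u_j(\nu\dx u_i+2\cN)-\int_{-\infty}^x\bigl[(\nu\dx u_i+2\cN)\dx u_j+\nu(\dx u_j)^2\bigr]dy\\
&=O(H\cD).
\end{align*}
Define $\psi_i=\phi_i-\gamma_ju_j+Q_j/(4\lambda_i)$. Since $L_i=L_j+2\lambda_i\dx$, the two corrections cancel $\frac\nu2\dx u_j$ and $-u_j^2/2$:
\begin{equation}\label{eq:psi}
L_i\psi_i=-u_i^2/2+u_iu_j+O(H\cD).
\end{equation}
Moreover, $\dx\psi_i=u_i+O(|\bu_x|+|\bu|^2)$. By~\eqref{eq:cubic},
\[
L_i\psi_i+(u_i/2-u_j)\dx\psi_i=O(H\cD).
\]
The drift is bounded, and $\psi_i-\phi_i$ is bounded by~\eqref{eq:Kanel}. The maximum principle gives $H(t)\leq C+C\int_1^tH\cD\,ds$. Gronwall's inequality and~\eqref{eq:D} finish the proof.
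\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We keep the notation $j=i'$. The function
\[
\Theta_i=-\nu\log\bigl(G_i(t-1)*e^{-\phi_i(1)/\nu}\bigr)
\]
is bounded, solves $L_i\Theta_i+(\dx\Theta_i)^2/2=0$, and satisfies $\|\dx\Theta_i\|^2\lesssim t^{-1/2}$. Let $d_i=\phi_i-\gamma_ju_j-\Theta_i$. It is bounded, $d_i(1)\in L^2$, and
\[
L_id_i=\cN+\tfrac12(\dx\Theta_i)^2-\gamma_j\dx\bigl(\tfrac\nu2\dx u_i+\cN\bigr).
\]
Hence $d_i(t)\in L^2$. We multiply by $d_i$ and use $\|\cN\|_1\lesssim\|\bu\|^2+\cD$, $\|\cN\|^2\lesssim\|\bu\|_4^4+\|\bu_x\|^2\lesssim\cD$, and $u_i=\dx(d_i+\gamma_ju_j+\Theta_i)$. With $d=(d_1,d_2)$, the result is
\begin{equation}\label{eq:d}
\frac d{dt}\|d\|^2+c_0\|\bu\|^2\leq C\|d\|_\infty\|\bu\|^2+C(t^{-1/2}+\cD).
\end{equation}
In particular $\|d\|^2\lesssim t$. An integration by parts gives
\[
\|u_i\|^2\lesssim\|d_i\|\,\|\dx u_i\|+\|\bu_x\|+t^{-1/4}.
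\]
Since $\|\bu_x\|^2$ is integrable, $\liminf t\|\bu_x\|^2=0$. So $\liminf\cE_0=0$, and the eventual monotonicity of $\cE_0$ yields $\|\bu\|\to0$.

Next we show that $\|d\|_\infty\to0$. Because $\phi_j$ is bounded,
\[
L_i(u_i\phi_j)=\phi_jL_iu_i+u_i(2\lambda_iu_j+L_j\phi_j)-\nu u_j\dx u_i=2\lambda_iu_iu_j+O(\cD).
\]
By~\eqref{eq:psi}, the function $\chi_i=\psi_i-u_i\phi_j/(2\lambda_i)$ satisfies $L_i\chi_i+(\dx\chi_i)^2/2=O(\cD)$. Consequently
\[
L_i\bigl(e^{-\chi_i/\nu}-e^{-\Theta_i/\nu}\bigr)=O(\cD).
\]
At any time $T$, the function in parentheses has limit $0$ at $-\infty$ and, by conservation of mass, a limit of size $O(\|\bu(T)\|^2)$ at $+\infty$. If $f$ is bounded with limits $f_\pm$ at $\pm\infty$, then $\limsup_{t\to\infty}\|G_i(t)*f\|_\infty\leq\max|f_\pm|$. Duhamel's formula from time $T$ therefore gives
\[
\limsup_{t\to\infty}\|\chi_i-\Theta_i\|_\infty\lesssim\|\bu(T)\|^2+\int_T^\infty\cD\,dt .
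\]
Let $T\to\infty$. Since $\|\chi_i-\phi_i\|_\infty\to0$, we obtain $\|\phi_i-\Theta_i\|_\infty\to0$ and $\|d\|_\infty\to0$. The same property of $G_i$ shows that $\Theta_i-\int_{-\infty}^x\theta_i\to0$ uniformly.

For large $t$, the first term on the right of~\eqref{eq:d} can now be absorbed. Thus $\int_1^t\cE_0\lesssim t^{1/2}$. By monotonicity $\cE_0\lesssim t^{-1/2}$, and hence $\int_t^\infty y_1^3\lesssim t^{-1/2}$.

Suppose that $\int_t^\infty y_l^3\lesssim t^{-1/2}$ for $l\leq k$, where $k\leq3$. For $t\geq2$, choose $s\in[t/2,t]$ with $y_k(s)\lesssim t^{-1/2}$ and integrate~\eqref{eq:FGT} from $s$. This gives $y_k(t)+\int_t^\infty y_{k+1}^3\lesssim t^{-1/2}$, and the first assertion follows by induction. Finally,
\[
\|u_i-\theta_i\|_\infty^2\lesssim\Bigl\|\phi_i-\int_{-\infty}^x\theta_i\Bigr\|_\infty\|\dx(u_i-\theta_i)\|_\infty=o(t^{-1}).\qedhere
\]
\end{proof}

\subsubsection{Integral equations and contribution from the initial data}
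Let $\cN^*=-N_1-N_2$, so that $L_iW_i=\dx\cN^*$. By~\eqref{eq:r} and~\eqref{eq:ui},
\begin{equation}\label{eq:F}
L_ir_i=\dx\Bigl(\frac\nu2\dx r_{i'}+F_i\Bigr),\qquad F_i=\cN-\cN^*-\gamma_{i'}\dx\cN^*+\frac\nu2\gamma_i\dx^2W_i .
\end{equation}
The difference $F_1-F_2$ involves only the profiles, and $|\dx(F_1-F_2)|\lesssim t^{-3/2}\omega^2$. Duhamel's formula gives
\begin{equation}\label{eq:IE}
r_i=G_i(t-1)*r_i(1)+\cI_i[F_i]+\mathcal R_i,
\end{equation}
where $\mathcal R_i$ collects the contributions of $\mathbb G-\operatorname{diag}(G_1,G_2)$.

\begin{lem}\label{lem:lin}
Let $1<\alpha\leq2$ and $|\bu_0|\lesssim(1+|x|)^{-\alpha}$. Suppose that, for some $Q\geq1$,
\[
|F_1|+|F_2|+|\dx(F_1-F_2)|\leq Qs^{-(\alpha+1)/2}\omega^\alpha
\]
at all times $s\leq t$. Then
\[
|G_i(t-1)*r_i(1)|\lesssim\ell\rho_i^{-\alpha},\qquad|\mathcal R_i(x,t)|\lesssim Q(\log2t)\,\varpi .
\]
\end{lem}

\begin{proof}
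We treat the data first. For $t\leq2$ their contribution is $O((1+|x|)^{-\alpha})$, so let $t\geq2$. Each $r_j(1)$ has mean zero, so $r_j(1)=\dx\eta_j$ with $|\eta_j|\lesssim(1+|x|)^{1-\alpha}$. Let $\chi$ be a cutoff at scale $\sqrt t$, equal to $1$ for $|x|\leq\sqrt t$ and to $0$ for $|x|\geq2\sqrt t$. Then
\[
\|\chi\eta_j\|_1\lesssim\ell\,t^{1-\alpha/2},\qquad|\dx((1-\chi)\eta_j)|\lesssim(|x|+\sqrt t)^{-\alpha}.
\]
In the term $\dx(\chi\eta_j)$ we move the derivative to the kernel. A kernel whose $k$-th derivative is $O(t^{-k/2}\Gamma_l)$ for $k=0,1$ then contributes $O(\ell\rho_l^{-\alpha})$. This proves the first bound. The regular part in Theorem~\ref{thm:G} has an additional factor $t^{-1/2}$, so it contributes $O(\ell\varpi)$. The singular part contributes $O(\sqrt t\,e^{-c^2t/\nu}(1+|x|)^{-\alpha})=O(\varpi)$.

For the flux, the regular part is covered by Lemma~\ref{lem:A2}(ii). By the form of $\mathsf q_0$, the singular part is at most
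\[
C\int_1^te^{-c^2(t-s)/\nu}\bigl(|F_1|+|F_2|+|\dx(F_1-F_2)|\bigr)(x,s)\,ds .
\]
This is $O(Q\varpi)$, because $t\leq(1+t-s)s$ and $\rho_j(x,t)\lesssim(1+t-s)\rho_j(x,s)$.
\end{proof}

\subsubsection{Contribution from the nonlinear terms}
Let $\bar r_j(x,t)=\sup_{|y-x|\leq\sqrt t}|r_j(y,t)|$ and $\bar r=\bar r_1+\bar r_2$. Define
\[
m=\omega^2+(t^{1/2}\bar r)^{1/5},\qquad X=m\bar r+t^{-1}\omega^2,
\]
\begin{equation}\label{eq:Z}
Z_i=t^{-3/2}\omega_i^2+t^{-1}X+t^{-1/2}(\omega_2^2\bar r_1+\omega_1^2\bar r_2)+(\bar r+t^{-3/4}\omega_i^{3/2})\bar r_i .
\end{equation}
These quantities contain no derivative of $r_j$.

\begin{lem}\label{lem:flux}
We have $|F_i|\lesssim t^{-1/2}X$. Moreover, we can write
\[
F_i+\theta_ir_i=f+f_2,\qquad L_{i'}f=f_0+\dx f_1,
\]
with $|f|+t|f_0|\lesssim t^{-1/2}X$ and $|f_1|+|f_2|\lesssim Z_i$.
\end{lem}

\begin{proof}
\emph{Derivatives.} By Proposition~\ref{prop:decay} and~\eqref{eq:profile}, $\|r_j\|_\infty\lesssim t^{-1/2}$ and $\|\dx^3r_j\|\lesssim t^{-7/4}$. In particular $m\lesssim1$. For $0<\eta\leq\sqrt t$ and $k\leq2$, Taylor's formula on $[x,x+\eta]$ gives $|\dx^kr_j|\lesssim\eta^{-k}\bar r_j+\eta^{5/2-k}t^{-7/4}$. Taking for $\eta$ a small multiple of $\sqrt t\,(t^{1/2}\bar r_j)^{2/5}$, we get
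\begin{equation}\label{eq:interp}
|\dx^kr_j|\lesssim t^{-(1+k)/2}(t^{1/2}\bar r_j)^{1-2k/5}\qquad(k\leq2).
\end{equation}
Together with~\eqref{eq:profile} and~\eqref{eq:ui}, this implies, for $k\leq2$,
\begin{equation}\label{eq:m}
\begin{gathered}
|\dx^ku_j|+|\dx^kU_j|\lesssim t^{-(1+k)/2}m,\qquad|L_ju_j|+|L_jU_j|\lesssim t^{-3/2}m,\\
m(|u_j|+|U_j|)\lesssim t^{1/2}X,\qquad|\dx r_j|^2\lesssim t^{-3/2}m\bar r_j .
\end{gathered}
\end{equation}
The last bound gives $|\dx r_i|\lesssim\bar r_i+t^{-3/2}m$. Hence
\begin{equation}\label{eq:cross}
(|u_{i'}|+|U_{i'}|)(|r_i|+|\dx r_i|)\lesssim Z_i .
\end{equation}

\emph{Decomposition of the flux.} By~\eqref{eq:N} and~\eqref{eq:F},
\begin{equation}\label{eq:split}
F_i=E_i-\frac12\sum_jr_j(u_j+U_j)+r_1u_2+U_1r_2+\cN_3,
\end{equation}
where $E_i=-\frac12(U_1-U_2)^2-\cN^*-\gamma_{i'}\dx\cN^*+\frac\nu2\gamma_i\dx^2W_i$.

We simplify $E_i$ modulo $O(t^{-2}\omega^2)$, using~\eqref{eq:profile} and $\omega_1^2\omega_2^2\lesssim t^{-1}\omega^2$. First, $U_j^2/2\equiv W_j^2/2=N_j+\Xi_j^2/2$. Second, $U_j$ is the sum of
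\[
W_j+\frac{N_{j'}}{2\lambda_j}=O(t^{-1/2}\omega_j^2)\quad\text{and}\quad\gamma_{j'}\dx W_{j'}+\frac{N_{j'}}{2\lambda_{j'}}=O(t^{-1}\omega^2).
\]
Therefore $U_1U_2\equiv\sum_jW_j(\gamma_j\dx W_j+N_j/(2\lambda_j))$, and
\begin{equation}\label{eq:E}
\begin{aligned}
E_i&=E_{i1}+E_{i2}+\frac\nu2\gamma_i\dx^2W_i+O(t^{-2}\omega^2),\\
E_{ij}&=-\frac{\Xi_j^2}2+\gamma_jW_j\dx W_j+\frac{W_jN_j}{2\lambda_j}+\gamma_{i'}\dx N_j .
\end{aligned}
\end{equation}
By~\eqref{eq:omega}, \eqref{eq:profile}, and the product rule for $L_j$,
\begin{equation}\label{eq:Eij}
|E_{ij}|+|\dx^2W_j|\lesssim t^{-3/2}\omega_j^2+t^{-2}\omega^2,\qquad|L_jE_{ij}|\lesssim t^{-5/2}\omega^2 .
\end{equation}
Since $|\cN_3|\lesssim t^{-1}m|\bu|$, the bound for $F_i$ follows from~\eqref{eq:m}.

\emph{Choice of $f$.} Let $i=1$; for $i=2$, exchange the indices and change the signs of $\mathsf a$ and $\mathsf b$. Put $e=u_2+U_2$ and
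\[
f=E_{12}-\tfrac12r_2e+\mathsf au_2^3+\mathsf bu_2\dx u_2 .
\]
Then $|f|\lesssim t^{-1/2}X$. The rest, $f_2$, consists of $E_1-E_{12}$, the terms
\[
-\tfrac12r_1(u_1+U_1-2\theta_1)+r_1u_2+U_1r_2,
\]
and the remainder of $\cN_3$, which is $O(t^{-1}m|u_1|+|u_2||\dx u_1|+t^{-3/2}m|\bu|)$. Each is $O(Z_1)$ by~\eqref{eq:profile}, \eqref{eq:m}, \eqref{eq:cross}, and~\eqref{eq:Eij}.

It remains to compute $L_2f$. By~\eqref{eq:F}, with $\tilde r=\frac\nu2r_1+\nu r_2$,
\[
L_2(r_2e)=\dx\Bigl[\frac\nu2e\,\dx r_1+eF_2-\tilde r\,\dx e\Bigr]+\bigl[r_2L_2e-F_2\dx e+\tilde r\,\dx^2e\bigr].
\]
The first bracket is $O(Z_1)$ by~\eqref{eq:m} and~\eqref{eq:cross}. The second is $O(t^{-3/2}X)$, and so are $L_2E_{12}$ and $L_2u_2^3=3u_2^2L_2u_2-3\nu u_2(\dx u_2)^2$. Finally,
\[
L_2(u_2\dx u_2)=\dx\bigl[u_2L_2u_2-\tfrac\nu2(\dx u_2)^2\bigr],
\]
and this bracket is $O(t^{-1}X)$ by~\eqref{eq:profile} and~\eqref{eq:m}.
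\end{proof}

\subsubsection{Final step of the proof}
Let $1<\alpha<2$ and set
\[
P(t)=\max_i\sup_{s\leq t}\|r_i(s)/w_i(s)\|_\infty,\qquad\varepsilon(t)=t^{-\sigma/2}+t^{1/2}\max_i\|r_i(t)\|_\infty .
\]
By~\eqref{eq:local} and~\eqref{eq:profile}, $P(t)$ is finite. By Proposition~\ref{prop:decay}, $\varepsilon$ is bounded and tends to zero. Moving $x$ by at most $\sqrt t$ changes $\rho_j$ by at most a factor of two. Hence $\bar r_j\lesssim Pw_j$, and
\begin{equation}\label{eq:X}
t^{-1/2}X\lesssim(1+P)t^{-(\alpha+1)/2}\omega^\alpha=(1+P)t^{-2\sigma}\,t^{1/2-\alpha}\omega^\alpha .
\end{equation}

We claim that $Z_i\lesssim(1+\varepsilon P)V_i$. The first term in~\eqref{eq:Z} is at most $V_i$. By~\eqref{eq:omega} and~\eqref{eq:w}, the second and third are bounded by
\[
C(1+P)t^{-\alpha-\sigma}\omega^\alpha\lesssim(1+P)t^{-\sigma/2}V_i .
\]
The fourth is $O(\varepsilon Pt^{-1/2}w_i)$, so it suffices to check that $t^{-1/2}w_i\lesssim V_i$. This is clear if $\rho_{i'}\geq ct$. Otherwise $\rho_i\geq ct$ and $\omega_{i'}\gtrsim t^{-1/2}$. Then the second summand of $t^{-1/2}w_i$ is $O(t^{-\alpha-\sigma}\omega_{i'})$, which is bounded by a multiple of each entry of the minimum in $V_i$. This proves the claim.

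Insert Lemma~\ref{lem:flux} into~\eqref{eq:IE} and apply Lemmas~\ref{lem:lin}, \ref{lem:A2}(i), and~\ref{lem:A3}. By~\eqref{eq:X} and~\eqref{eq:w}, both $\mathcal R_i$ and the boundary term $f/(2\lambda_i)$ are $O((1+P)t^{-\sigma}(\log2t)w_i)$. We obtain
\[
|r_i+\cI_i[\theta_ir_i]|\lesssim\Bigl(1+\sup_{s\leq t}\varepsilon(s)P(s)\Bigr)w_i .
\]
Lemma~\ref{lem:inv} then gives $P(t)\leq C+C\sup_{s\leq t}\varepsilon(s)P(s)$. Choose $T$ so that $C\varepsilon(s)\leq1/2$ for $s\geq T$. Then $P(t)\leq C'(1+P(T))+P(t)/2$, so $P$ is bounded:
\begin{equation}\label{eq:rw}
|r_i|\lesssim w_i\leq\Omega_{i,\alpha}.
\end{equation}

For $n\geq1$, the function in~\eqref{eq:finite} equals $r_i+\Xi_{i;n}+\gamma_{i'}\dx\Xi_{i';n-1}$. For $n=0$ it equals $r_i+\Xi_i+\gamma_{i'}\dx W_{i'}$. By Proposition~\ref{prop:Xi} and~\eqref{eq:Xisup}, the terms other than $r_i$ are bounded by a multiple of
\[
\rho_i^{-\alpha_n}+t^{1/2-\alpha_n}\omega^2+t^{-1/2}\rho_{i'}^{-\alpha_{n-1}}(1+\rho_{i'}/t)^{-1}.
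\]
For $|x|\leq2ct$ this is $O(\rho_i^{-\alpha_n}+t^{1-\alpha_n}/\rho_{i'})$, because $\rho_{i'}\geq\sqrt t$. Elsewhere it is $O(\rho_i^{-\alpha_n})$. This proves~\eqref{eq:finite} and Theorem~\ref{thm:1}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}
By~\eqref{eq:rw} and~\eqref{eq:w} with $\alpha=15/8$, we already know that
\begin{equation}\label{eq:known}
\bar r\lesssim t^{-15/16}\omega^{15/8},\qquad\bar r_j\lesssim t^{-11/8}\omega_{j'}\quad\text{if }\lambda_jx\leq0 .
\end{equation}
Below, $\delta$ denotes small positive exponents. We call a function \emph{negligible} if it is $O(t^{-3/2-\delta}\omega^{3/2})$. A function is \emph{self-similar of order $a$} in the $i$-th family if it has the form $t^{-a}g((x-\lambda_it)/\sqrt t)$. The symbols $O_*$ and $o_*$ refer to the norm
\[
\|q\|_*=t^{1/2}\|q\|_\infty+t\|\dx q\|_\infty .
\]
Note that $\|\dx(q/h_i)\|_\infty+|\int q\,\dx\theta_i/h_i\,dx|\lesssim t^{-1}\|q\|_*$.

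\subsubsection{The self-similar part of the flux}
Let
\[
\hat q_i=-\frac12\|\theta_{i'}(1)\|^2\int_0^\infty G_i(x+2\lambda_is,t)\,\frac{ds}{\sqrt s},\qquad\hat\xi_i=\dx(\hat q_i/h_i).
\]
The function $\hat q_i$ is the convolution of $G_i$ with a one-sided multiple of $|x|^{-1/2}$, so $|\dx^k\hat q_i|\lesssim\rho_i^{-1/2-k}$. Thus $\hat\xi_i$ is self-similar of order $3/4$, with $|\hat\xi_i|\lesssim\rho_i^{-3/2}$ and $|\dx\hat\xi_i|\lesssim t^{-5/4}$.

By~\eqref{eq:CH}, $\xi_{i;1}=\dx(q/h_i)$ with $q=-\cH_i[h_i\theta_{i'}^2/2]$. Our normalization makes $h_i-1$ exponentially small on $\lambda_ix\leq0$. Hence $\int h_i\theta_{i'}^2\,dx=\|\theta_{i'}(1)\|^2t^{-1/2}+O(e^{-t/C})$, and Lemma~\ref{lem:A4}(iii) gives $\|q-\hat q_i\|_\infty\lesssim t^{-3/10}$. Interpolating with $\|\dx(\xi_{i;1}-\hat\xi_i)\|_\infty\lesssim t^{-5/4}$, we get $\|\xi_{i;1}-\hat\xi_i\|_\infty\lesssim t^{-31/40}$. Since $\|\Xi_{i;1}\|_\infty\lesssim t^{-7/8}$, the difference $\Xi_i^2-\hat\xi_i^2$ is negligible.

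Let $\Phi_i$ solve $L_i\Phi_i=F_i$ with $\Phi_i(x,1)=\int_{-\infty}^xr_i(y,1)\,dy$. By hypothesis, $|\Phi_i(x,1)|\lesssim(1+|x|)^{-3/2}$. By~\eqref{eq:IE}, \eqref{eq:X}, and Lemma~\ref{lem:lin} with $\alpha=15/8$,
\begin{equation}\label{eq:rPhi}
\|r_i-\dx\Phi_i\|_\infty\lesssim t^{-5/4}.
\end{equation}
By~\eqref{eq:profile}, \eqref{eq:interp}, and~\eqref{eq:known},
\[
|u_j-\theta_j|+|U_j-\theta_j|\lesssim t^{-3/4}\omega^{3/2},\qquad|\dx(u_j-\theta_j)|\lesssim t^{-5/4},
\]
and $r_1u_2+U_1r_2$ is negligible. So~\eqref{eq:N}, \eqref{eq:split}, and~\eqref{eq:E} give
\begin{equation}\label{eq:Fhat}
F_i=\sum_{j=1}^2(\hat F_{ij}-\theta_j\dx\Phi_j)+\text{negligible terms},
\end{equation}
where
\begin{align*}
\hat F_{jj}&=-\frac{\hat\xi_j^2}2+(-1)^j\Bigl[\Bigl(\mathsf a-\frac1{4c}\Bigr)\theta_j^3+\mathsf b\,\theta_j\dx\theta_j+\frac{\nu^2}{8c}\dx^2\theta_j\Bigr],\\
\hat F_{j'j}&=\hat F_{jj}+\gamma_j\dx\Bigl(\theta_j^2-\frac\nu2\dx\theta_j\Bigr).
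\end{align*}
These two functions are self-similar of order $3/2$, are $O(t^{-3/2}\omega_j^2)$, and have the same integral.

The number $k_j=t\int h_j\hat F_{jj}\,dx$ does not depend on $t$. Integrating by parts with $\dx h_j=-h_j\theta_j/\nu$, we find
\[
\int h_j\theta_j\dx\theta_j=\frac1{2\nu}\int h_j\theta_j^3,\qquad\int h_j\dx^2\theta_j=\frac1{2\nu^2}\int h_j\theta_j^3 .
\]
Since $\mathsf a-\frac1{4c}+\frac{\mathsf b}{2\nu}+\frac1{16c}=-\Lambda$, it follows that
\begin{equation}\label{eq:k}
k_j=\int h_j\Bigl[(-1)^{j-1}\Lambda\theta_j^3-\frac{\hat\xi_j^2}2\Bigr](x,1)\,dx=\frac{(-1)^{j-1}\Lambda M_j^3}{2\sqrt3\,\pi\nu}+O(|M|^4)
\end{equation}
as $M\to0$.

\subsubsection{Integral equations for the flux carried by each wave}
Let
\[
q_i=h_i\Phi_i,\qquad S_i(t)=\int(\hat F_{ii}-\theta_i\dx\Phi_i)\,dx=\int\Bigl(\hat F_{ii}+q_i\frac{\dx\theta_i}{h_i}\Bigr)dx .
\]
By~\eqref{eq:CH} and~\eqref{eq:Fhat},
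\[
L_iq_i=h_i\hat F_{ii}+(\hat F_{ii'}-\theta_{i'}\dx\Phi_{i'})+\text{negligible terms}.
\]
Here the term in parentheses is $O(t^{-1/2-15/16}\omega_{i'}^2)$, so its product with $h_i-1$ is negligible by~\eqref{eq:omega}. Its integral is $S_{i'}$. The three parts of Lemma~\ref{lem:A4} give
\begin{equation}\label{eq:q}
q_i=(k_i\log t+C_i)G_i+\hat Q_i+\int_1^{t^{3/5}}G_i(x+2\lambda_is,t)S_{i'}(s)\,ds+O_*(t^{-\delta}),
\end{equation}
where $\hat Q_i$ is self-similar of order $1/2$ and $\|\hat Q_i\|_*<\infty$.

Insert~\eqref{eq:q} into the definition of $S_i$. The multiple of $G_i$ drops out because $\kappa_i(0)=0$. By self-similarity,
\begin{equation}\label{eq:S}
S_i(t)=\frac{\mu_i}t+\frac1t\int_1^{t^{3/5}}\kappa_i\Bigl(\frac s{\sqrt t}\Bigr)S_{i'}(s)\,ds+O(t^{-1-\delta}),
\end{equation}
where $\mu_i=t\int(\hat F_{ii}+\hat Q_i\dx\theta_i/h_i)\,dx$ is a constant.

To evaluate $\mu_i$, let $\phi=\cH_i[h_i\hat F_{ii}]/h_i$. By~\eqref{eq:CH} and Lemma~\ref{lem:A4}(ii),
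\begin{gather*}
\frac d{dt}\int\phi\,dx=\int(\hat F_{ii}+\phi\,\dx\theta_i)\,dx=\frac{\mu_i}t+O(t^{-5/4}),\\
\int\phi\,dx=k_i\log t\int\varphi_i\,dx+O(1).
\end{gather*}
The integral of $\varphi_i$ does not depend on $t$. Hence $\mu_i=k_i\int\varphi_i\,dx$.

\emph{Arbitrary masses.} The function $\Sigma(t)=1+\max_i\sup_{s\leq t}s|S_i(s)|$ is locally bounded, and~\eqref{eq:S} gives $\Sigma(t)\leq C\Sigma(t^{3/5})$. After $O(\log\log t)$ iterations, we find that $\Sigma$ is bounded by a power of $\log2t$. By~\eqref{eq:rPhi} and~\eqref{eq:q}, there is $A_0\geq0$ such that
\begin{equation}\label{eq:A0}
\|r_i\|_\infty\lesssim t^{-1}(\log2t)^{A_0}.
\end{equation}

\emph{Masses satisfying~\eqref{eq:mass}.} In this case the linear system
\[
m_i=\mu_i+m_{i'}\int_0^\infty\kappa_i(y)\,\frac{dy}y\qquad(i=1,2)
\]
has a unique solution. The functions $\tilde S_i=S_i-m_i/t$ satisfy~\eqref{eq:S} with $\mu_i$ replaced by $0$. For every $s>0$ we have $\int_0^\infty t^{-1}|\kappa_i(s/\sqrt t)|\,dt=2\bar\kappa_i$. Fubini's theorem therefore gives
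\[
\int_1^T|\tilde S_i|\,dt\leq C+2\bar\kappa_i\int_1^T|\tilde S_{i'}|\,dt\qquad(T\geq1).
\]
By~\eqref{eq:mass}, $\tilde S_i\in L^1(1,\infty)$. Since $\|G_i(\cdot+2\lambda_is,t)-G_i(t)\|_*\lesssim\min(1,s/\sqrt t)$, dominated convergence shows that $\tilde S_{i'}$ contributes $G_i\int_1^\infty\tilde S_{i'}+o_*(1)$ to~\eqref{eq:q}. Moreover,
\begin{multline*}
\int_1^{t^{3/5}}G_i(x+2\lambda_is,t)\,\frac{ds}s=\frac{\log t}2\,G_i\\
+\int_0^\infty\bigl[G_i(x+2\lambda_is,t)-\mathbf 1_{\{s\leq\sqrt t\}}G_i(x,t)\bigr]\frac{ds}s+O_*(t^{-1/10}).
\end{multline*}
The last integral is self-similar of order $1/2$ and has finite norm $\|\cdot\|_*$. Now divide~\eqref{eq:q} by $h_i$, differentiate, and use~\eqref{eq:rPhi}. This proves~\eqref{eq:log} with
\[
K_i=k_i+m_{i'}/2 .
\]
As $M\to0$, we have $\int\varphi_j\,dx=1+O(|M|)$ and $\bar\kappa_j=O(|M|)$. So $m_j=k_j+O(|M|^4)$, and~\eqref{eq:K} follows from~\eqref{eq:k}.

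\subsubsection{Final step of the proof}
From now on the weights~\eqref{eq:weights} are taken with $\alpha=2$. Thus $\ell=\log2t$ and $w_i=\Omega_{i,2}$. We show that~\eqref{eq:known} and~\eqref{eq:A0} imply
\begin{equation}\label{eq:goal}
|r_i|\lesssim\ell^{A_0+1}w_i .
\end{equation}
First,
\[
X\leq\omega^2\bar r+t^{1/10}\bar r^{6/5}+t^{-1}\omega^2\lesssim\ell^{A_0}t^{-1}\omega^2,\qquad|\theta_ir_i|\lesssim\ell^{A_0}V_i .
\]
By~\eqref{eq:known}, the fourth term in~\eqref{eq:Z} is $O(t^{-3/2}\omega_i^2)$ on $\lambda_ix\geq0$ and $O(t^{-2}\omega_{i'}^2)$ on $\lambda_ix\leq0$. Also, $t^{-1/2}\omega_{j'}^2\bar r_j\lesssim t^{-2}\omega^2$ on $\lambda_jx\geq0$. Hence
\begin{equation}\label{eq:Z2}
Z_i\lesssim\ell^{A_0}V_i+t^{-1/2}\omega^2\max_j\sup_{\lambda_jy\leq0}\bar r_j(y,t).
\end{equation}
By~\eqref{eq:known}, this is $O(t^{1/8}V_i)$. Apply Lemmas~\ref{lem:lin}, \ref{lem:flux}, \ref{lem:A2}(i), and~\ref{lem:A3} to~\eqref{eq:IE}. We get
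\[
\bar r_i\lesssim\ell^{A_0+1}w_i+\ell\,t^{1/8}\rho_i^{-2}(1+t/\rho_{i'})^{1/2}.
\]
On $\lambda_ix\leq0$ the right-hand side is $O(\ell^{A_0+1}t^{-3/2})$. Since $\ell t^{-2}\omega^2\lesssim V_i$, the bound~\eqref{eq:Z2} improves to $Z_i\lesssim\ell^{A_0}V_i$. A second application of the same lemmas gives~\eqref{eq:goal}. This proves (i).

It remains to obtain $A=1$ under~\eqref{eq:mass}. We include the logarithmic wave in the profile. With $j=i'$, let
\[
\zeta_i=(\log t)\,\dx\Bigl(K_i\varphi_i-\frac{K_j}{4\lambda_i}\theta_j\varphi_j\Bigr).
\]
By~\eqref{eq:CH}, $L_i\varphi_i+\theta_i\dx\varphi_i=0$. Also $\dx(\theta_j\varphi_j)=2\theta_j\dx\varphi_j$. Therefore
\[
L_i\zeta_i+\dx(\theta_1\zeta_1+\theta_2\zeta_2)=\dx J_i,
\]
where $J_i$ is the sum of $K_i\varphi_i/t-(4\lambda_i)^{-1}K_jL_j(\theta_j\varphi_j\log t)$ and exponentially small terms containing $\theta_1\theta_2$. In particular,
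\[
t^{k/2}|\dx^kJ_i|\lesssim t^{-3/2}\omega_i^2+\ell\,t^{-2}\omega_j^2\lesssim V_i .
\]

Replace $\Xi_i$ by $\Xi_i+\zeta_i$ in the definitions of $W_i$, $N_i$, $U_i$, and $r_i$. The initial values do not change, and~\eqref{eq:profile} still holds. The remainder changes by
\[
\zeta_i+\gamma_j\dx\zeta_j=O\bigl(\ell(t^{-1}\omega_i^2+t^{-3/2}\omega_j^2)\bigr)=O(\ell w_i).
\]
So~\eqref{eq:known} remains valid, and by~\eqref{eq:log} the new remainder satisfies~\eqref{eq:A0} with $A_0=0$.

The flux in~\eqref{eq:F} acquires the term $-J_i-\gamma_j\dx J_j$. This term and its derivative are $O(V_i)$, and $V_i\lesssim t^{-3/2}\omega^2$. The proof of Lemma~\ref{lem:flux} used the profile only through~\eqref{eq:profile} and~\eqref{eq:F}. It therefore applies to the new remainder, with the new term placed in $f_2$ and $Z_i$ replaced by $Z_i+V_i$. The proof of~\eqref{eq:goal} is unchanged and bounds the new remainder by $C\ell w_i$. The original remainder obeys the same bound, and Theorem~\ref{thm:2} is proved.\qed

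\appendix
\section{Lemmas on convolutions with a heat kernel}
The kernels $\Gamma_i$ are those of Theorem~\ref{thm:G}, so that $|\dx^kG_i|\lesssim t^{-k/2}\Gamma_i$. Weights written without arguments are evaluated at $(x,t)$. For $\beta>1$ and $1\leq s<t$, let
\[
T_{ij}(s)=s^{-1/2}\bigl[\Gamma_i(t-s)*\omega_j^\beta(s)\bigr](x).
\]

\begin{lem}\label{lem:A1}
\textup{(i)} If $i=j$ or $s\leq\max(\sqrt t,\rho_i/(4c))$, then $T_{ij}(s)\lesssim t^{-1/2}\omega_i^\beta$.

\textup{(ii)} If $t-s\leq\rho_j/(4c)$, then $T_{ij}(s)\lesssim t^{-1/2}\omega_j^\beta$.

\textup{(iii)} If $i\neq j$, then $\int_1^tT_{ij}\,ds\lesssim1$ and $\int_1^t(t-s)^{-1/2}T_{ij}\,ds\lesssim\rho_j^{-1/2}$.
\end{lem}

\begin{proof}
The functions $\mathsf k_a(x)=a^{-1}(1+|x|/a)^{-\beta}$ satisfy $\mathsf k_a*\mathsf k_{a'}\lesssim\mathsf k_{a'}$ for $a\leq a'$. For $|x|\leq a'$, use $\mathsf k_{a'}\leq1/a'$. For $|x|>a'$, use that one of the two arguments has modulus at least $|x|/2$. Since $\max(s,t-s)\sim t$, we get
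\[
T_{ij}(s)\lesssim\mathsf k_{\sqrt t}\bigl(x-\lambda_i(t-s)-\lambda_js\bigr).
\]
The argument equals $x-\lambda_it$ if $i=j$. In any case it is within $2cs$ of $x-\lambda_it$ and within $2c(t-s)$ of $x-\lambda_jt$. This proves (i) and (ii). If $i\neq j$, the argument moves with speed $2c$ as $s$ varies, which gives the first bound in (iii). For the second, split at $t-s=\rho_j/(4c)$ to get the bound $t^{-1/2}\omega_j^\beta\rho_j^{1/2}+\rho_j^{-1/2}\lesssim\rho_j^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:A2}
Let $1<\alpha\leq2$. With the notation~\eqref{eq:weights},
\begin{align*}
\textup{(i)}\quad&\int_1^t(t-s)^{-1/2}\,\Gamma_i(t-s)*V_i(s)\,ds\lesssim\ell\rho_i^{-\alpha}(1+t^{1-\sigma}/\rho_{i'})^{1/2},\\
\textup{(ii)}\quad&\int_1^t\frac{s^{-(\alpha+1)/2}}{(t-s)^{1/2}(t-s+1)^{1/2}}\,\Gamma_i(t-s)*\omega^\alpha(s)\,ds\lesssim(\log2t)\,\varpi .
\end{align*}
\end{lem}

\begin{proof}
(i) Lemma~\ref{lem:A1}(i) with $\beta=\alpha$ applies to the first summand of $V_i$, and to the second when $s\leq\rho_i/(4c)$. These parts are bounded by
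\[
Ct^{-1/2}\omega_i^\alpha\int_1^t(t-s)^{-1/2}s^{-\alpha/2}\,ds\lesssim\ell\rho_i^{-\alpha}.
\]
The range $s>\rho_i/(4c)$ occurs only if $\rho_i<4ct$. There we use the second entry of the minimum and Lemma~\ref{lem:A1}(iii) with $\beta=b$. The part $s\leq t/2$ is $O(\ell t^{-1/2}\rho_i^{1/2-\alpha})=O(\ell\rho_i^{-\alpha})$. The part $s>t/2$ is $O(\ell t^{1/2-\alpha-\sigma/2}\rho_{i'}^{-1/2})$, as required.

(ii) We must integrate $(t-s)^{-1/2}(t-s+1)^{-1/2}s^{-\alpha/2}T_{ij}(s)$ for $j=1,2$, with $\beta=\alpha$. The times covered by Lemma~\ref{lem:A1}(i) or (ii) contribute $O(t^{-(\alpha+1)/2}\omega^\alpha\log2t)$. At the other times, $i\neq j$, $s>\rho_i/(4c)$, and $t-s>\rho_j/(4c)$. This forces $|x|\leq2ct$, and
\[
(t-s)^{-1}s^{-\alpha/2}\leq t^{-\alpha/2}\Bigl(\frac1s+\frac1{t-s}\Bigr)\lesssim t^{-(\alpha+1)/2}\omega .
\]
Lemma~\ref{lem:A1}(iii) completes the proof.
\end{proof}

The next lemma rests on the integration by parts of~\cite[Lemma~3.4]{LZ97}; see also~\cite[Lemma~A.1]{Koike23}.

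\begin{lem}\label{lem:A3}
Let $1<\alpha\leq2$. Suppose that $f$ is continuous, that $L_{i'}f=f_0+\dx f_1$ with $f_1$ bounded, and that $|f|+s|f_0|\leq s^{1/2-\alpha}\omega^\alpha$ at all times $s\leq t$. Then
\[
\Bigl|\cI_i[f]-\frac f{2\lambda_i}\Bigr|\lesssim\ell\rho_i^{-\alpha}+\int_1^t(t-s)^{-1/2}\,\Gamma_i(t-s)*|f_1(s)|\,ds .
\]
\end{lem}

\begin{proof}
We have $L_if=2\lambda_i\dx f+f_0+\dx f_1$. Duhamel's formula from time $\sqrt t$ gives
\begin{multline*}
2\lambda_i\cI_i[f]-f=2\lambda_i\int_1^{\sqrt t}\dx G_i(t-s)*f(s)\,ds-G_i(t-\sqrt t)*f(\sqrt t)\\
-\int_{\sqrt t}^tG_i(t-s)*(f_0+\dx f_1)(s)\,ds .
\end{multline*}
By Lemma~\ref{lem:A1}(i), the first two terms are bounded by a multiple of
\[
t^{-1/2}\omega_i^\alpha\Bigl(\int_1^{\sqrt t}(t-s)^{-1/2}s^{1-\alpha}\,ds+t^{(1-\alpha)/2}\Bigr)\lesssim\ell\rho_i^{-\alpha}.
\]
The term with $f_0$ is at most $C\sum_j\int_{\sqrt t}^ts^{-\alpha}T_{ij}\,ds$. The times covered by Lemma~\ref{lem:A1}(i) contribute $O(t^{-1/2}\omega_i^\alpha t^{(1-\alpha)/2})=O(\rho_i^{-\alpha})$. At the other times, $j\neq i$ and $s^{-\alpha}\lesssim\rho_i^{-\alpha}$, so Lemma~\ref{lem:A1}(iii) applies. In the term with $f_1$, move the derivative to the kernel.
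\end{proof}

\begin{rem}\label{rem:der}
Suppose that the $k$-th derivative of a source obeys the bound assumed for the source, multiplied by $s^{-k/2}$. Then the $k$-th derivative of its integral against $G_i$ or $\dx G_i$ obeys the resulting bound multiplied by $t^{-k/2}$. Indeed, put the derivatives on the kernel for $s\leq t/2$ and on the source for $s>t/2$. This applies in particular to Lemma~\ref{lem:A3} with $f_1=0$.
\end{rem}

Recall that $\|q\|_*=t^{1/2}\|q\|_\infty+t\|\dx q\|_\infty$.

\begin{lem}\label{lem:A4}
The following statements hold as $t\to\infty$.

\textup{(i)} If $|q_0|\lesssim(1+|x|)^{-3/2}$ and $|f|\lesssim t^{-3/2-\delta}\omega^{3/2}$ with $0<\delta<1$, then for some constant $C$,
\[
G_i(t-1)*q_0+\cH_i[f]=CG_i+O_*(t^{-\delta/4}).
\]

\textup{(ii)} Let $f=O(t^{-3/2}\omega_i^2)$ be self-similar of order $3/2$ in the $i$-th family, and let $k=t\int f\,dx$. Then there is $\hat Q$, self-similar of order $1/2$ with $\|\hat Q\|_*<\infty$, such that
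\[
\cH_i[f]=k(\log t)G_i+\hat Q+O_*(t^{-1/4}),\qquad\|\cH_i[f]-k(\log t)G_i\|_1\lesssim1 .
\]

\textup{(iii)} Let $|f|\lesssim t^{-1/2-a}\omega_{i'}^2$ with $1/2\leq a\leq1$, and let $S=\int f\,dx$. Then
\[
D=\cH_i[f]-\int_1^{t^{3/5}}G_i(x+2\lambda_is,t)S(s)\,ds
\]
satisfies $\|D\|_\infty\lesssim t^{-3a/5}$ and $\|D\|_*\lesssim t^{1/2-3a/5}+t^{3/4-a}$.
\end{lem}

\begin{proof}
For $0<s\leq t/2$ and $0<\vartheta\leq1$, the mean value theorem and scaling give
\begin{equation}\label{eq:Holder}
\|G_i(\cdot-y,t-s)-G_i(\cdot-y',t)\|_*\lesssim\Bigl(\frac{|y-\lambda_is-y'|}{\sqrt t}\Bigr)^\vartheta+\frac st .
\end{equation}
The same bound holds in $L^1$.

(i) Let $C=\int q_0\,dx+\int_1^\infty\!\int f\,dx\,ds$. The times $s>t/2$ contribute $O_*(t^{-\delta})$ to each side. For $q_0$ and for $s\leq t/2$, use~\eqref{eq:Holder} with $y'=0$ and $\vartheta=\delta/2$. The claim follows because $(1+|y|)^\vartheta q_0\in L^1$ and $\int|f(y,s)||y-\lambda_is|^\vartheta\,dy\lesssim s^{-1-\delta/2}$.

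(ii) We have $\cH_i[f]-k(\log t)G_i=\int_1^tI(s)\,ds$, where $I(s)=G_i(t-s)*f(s)-ks^{-1}G_i(t)$. Extend $f$ to $0<s<1$ by self-similarity. By~\eqref{eq:Holder} with $y'=0$ and $\vartheta=1/2$,
\[
\|I(s)\|_*+\|I(s)\|_1\lesssim s^{-1}(s/t)^{1/4}\qquad(0<s\leq t/2).
\]
For $s>t/2$ these norms are $O(t^{-1/2}(t-s)^{-1/2})$. So $\hat Q=\int_0^tI(s)\,ds$ converges, is self-similar, and has the stated properties.

(iii) By Lemma~\ref{lem:A1}(iii), the times $s>t^{3/5}$ contribute $O(t^{-3a/5})$ to $D$ and $O(t^{-1/2-3a/5}+t^{-1/4-a})$ to $\dx D$. For $s\leq t^{3/5}$, use~\eqref{eq:Holder} with $y'=-2\lambda_is$ and $\vartheta=1/2$, noting that $y-\lambda_is-y'=y-\lambda_{i'}s$. In the norm $\|\cdot\|_*$ these times contribute at most
\[
C\int_1^{t^{3/5}}s^{-a}(s/t)^{1/4}\,ds\lesssim t^{1/2-3a/5}.\qedhere
\]
\end{proof}

\end{document}
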